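# A short proof of the Ikuta–Munemasa theorems on spin models from Hadamard matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikuta and Munemasa constructed spin models of every even index $m$, together with symmetric companions, from any Hadamard matrix. We give a short proof that starts from the definitions. Written as a sum of weights of tetrahedra, the star–triangle relation reduces to a single sum against a row of the Potts matrix. We also reprove their indecomposability theorem by comparing three matrix entries. This needs no list of known models and gives a sharp result: for a Hadamard matrix of order greater than $4$, the model of index $m$ is tensor indecomposable if and only if $m$ is a power of $2$.

## 1. Statements and previous work

A square matrix $W$ with nonzero complex entries, indexed by a finite set $X$, is of *type II* if

$$\sum_{\xi\in X}\frac{W(\alpha,\xi)}{W(\beta,\xi)}=|X|\,\delta_{\alpha\beta}\qquad(\alpha,\beta\in X).\tag{II}$$

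Such a matrix is invertible. It is a *spin model* [8, 9] if in addition, for some $D$ with $D^2=|X|$,

$$\sum_{\xi\in X}\frac{W(\alpha,\xi)W(\beta,\xi)}{W(\gamma,\xi)}=D\,\frac{W(\alpha,\beta)}{W(\alpha,\gamma)W(\gamma,\beta)}\qquad(\alpha,\beta,\gamma\in X).\tag{III}$$

Its *index* is the order of $W^TW^{-1}$. Thus index $1$ means that $W$ is symmetric.

### The construction

Let $Y=\{1,\dots,r\}$, and let $H$ be a Hadamard matrix on $Y$: its entries are $\pm1$ and $HH^T=rI$. Choose $u\in\mathbb C^*$, and define $d$, by

$$\begin{aligned}(u^2+u^{-2})^2&=r, & d&=-u^2-u^{-2} &&\text{if } r\ge2,\\ u^4&=1, & d&=u^2 &&\text{if } r=1.\end{aligned}$$

In both cases $d^2=r$. The *Potts matrix* is $A_u=u^3I-u^{-1}(J-I)$, where $J$ is the all-ones matrix. Form the symmetric matrix

$$V=\begin{pmatrix}A_u&H\\H^T&A_u\end{pmatrix}.$$

It is indexed by two disjoint copies $Y_0,Y_1$ of $Y$, which we call the *sides*.

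Let $m$ be an even positive integer and $\eta$ a primitive $m$-th root of unity. Let $b,c\in\mathbb C^*$ satisfy

$$b^{i^2}c^{\,i}=1\quad\text{for all } i\in m\mathbb Z,\tag{1}$$

and define $q:\mathbb Z^2\to\mathbb C^*$ by

$$q(i,\ell)=\eta^{i\ell}\,b^{i^2}c^{\,i}.$$

Put $X=\{0,\dots,m-1\}^2\times Y$. For $\alpha=(i,\ell,x)\in X$, let $s_\alpha=(i,\ell)\in\mathbb Z^2$, and let $\bar\alpha$ be the copy of $x$ in $Y_{i\bmod2}$. Define

$$W(\alpha,\beta)=q(s_\alpha-s_\beta)\,V(\bar\alpha,\bar\beta).\tag{2}$$

**Theorem 1.** *The matrix $W$ is a spin model with $D=md$. Its index is the multiplicative order of $c^2$.*

This contains both parts of the main theorem of Ikuta and Munemasa [4, Theorem 1.1].

* **Part (i).** Let $a$ be a primitive $2m^2$-th root of unity, and take $(\eta,b,c)=(a^{2m},a,a^m)$, so that $q(i,\ell)=a^{2mi\ell+i^2+mi}$. Condition (1) holds because $a^{m^2h(h+1)}=1$ for all integers $h$. Since $c^2=\eta$, the index is $m$. We denote this model by $W_{m,a}$.
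* **Part (ii).** Take any primitive $m$-th root of unity $\eta$, any $b$ with $b^{m^2}=1$, and $c=1$. Condition (1) holds, and $W$ is a symmetric spin model.

Call a square matrix *decomposable* if, after a simultaneous permutation of rows and columns, it is the tensor product of two complex square matrices of size greater than $1$. The factors need not be spin models.

**Theorem 2.**

(a) *If $r>4$ and $m$ is a power of $2$, then $W_{m,a}$ is not decomposable.*

(b) *If $m$ is not a power of $2$, then $W_{m,a}$ is decomposable, with both factors spin models.*

### What was known

For $m=2$, the symmetric models are due to Nomura [10] and the nonsymmetric ones to Jaeger and Nomura [7]. Chan [3, §5.5] gave another proof for $m=2$, using Jones pairs.

For general $m$, the only proof I know is that of [4]. It uses three criteria for block matrices, one of them quoted from [5], and a lemma on exponents. It then quotes five summation identities from [7, §5.1] and matches them against eight parity patterns.

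The second theorem of [4] says that, for $r>4$ and $m$ a power of $2$, the model $W_{m,a}$ is not a tensor product of *known* spin models. Its proof goes through five families of models and bounds the orders of the roots of unity in their tensor products. Decomposability for $r>4$ and other $m$ is left open at the end of [4].

### What is new

The proofs below quote no results. For Theorem 1, the point is to regard the three fixed spins in (III) and the summation variable as the vertices of a tetrahedron, and to group its six edges into opposite pairs. The five identities then become one computation, equation (4). No block criteria are needed, and parts (i) and (ii) are the same statement.

For Theorem 2(a), one relation among three entries replaces the analysis of the known families, and it excludes arbitrary factors. Part (b) settles the question just mentioned for $W_{m,a}$.

Several ingredients are old. Ratios of rows of a type II matrix are eigenvectors of $I$ and $J$, a basic fact about Nomura algebras [6]. Identity (6) is the one behind spin models on abelian groups [1, 2]. The geometric sum that selects one block, the transposition calculation, the use of absolute values of entries, and the coordinate $i+m\ell$ all have counterparts in [4].

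## 2. Proof of Theorem 1

For a square matrix $M$ with nonzero entries, define the *tetrahedron weight*

$$T_M(\alpha,\beta,\gamma,\xi)=\frac{M(\alpha,\xi)M(\gamma,\beta)\cdot M(\beta,\xi)M(\alpha,\gamma)}{M(\gamma,\xi)M(\alpha,\beta)}.$$

Condition (III) says that $\sum_\xi T_W(\alpha,\beta,\gamma,\xi)=D$. The weight of an entrywise product is the product of the weights, so we can treat the two factors of (2) separately.

**Lemma.** *Let $\alpha\in Y_i$, $\beta\in Y_j$, $\gamma\in Y_k$, and let $S=Y_{(i+j+k)\bmod 2}$. Then*

$$\sum_{\xi\in S}T_V(\alpha,\beta,\gamma,\xi)=d.$$

*Proof.* All four blocks of $V$ are of type II. For $H$ and $H^T$ this is orthogonality. For two distinct rows of $A_u$, the sum in (II) is $r-2-u^4-u^{-4}=0$.

Since $V$ is symmetric, $T_V=P_\alpha P_\beta/P_\gamma$, where

$$P_\alpha=V(\alpha,\xi)V(\beta,\gamma),\quad P_\beta=V(\beta,\xi)V(\alpha,\gamma),\quad P_\gamma=V(\gamma,\xi)V(\alpha,\beta).$$

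We can list $\alpha,\beta,\gamma$ in some order as $z,x,x'$, with $z\in S$ and $x,x'$ on a common side, so that for a fixed sign $\varepsilon$ and all $\xi\in S$,

$$T_V=P_z^{\varepsilon}\cdot P_x/P_{x'}.\tag{3}$$

Indeed, if $\alpha$ or $\beta$ lies in $S$, call it $z$ and take $x'=\gamma$, $\varepsilon=1$. Otherwise $\gamma\in S$, and $P_\beta$ is a product of two entries of $H$, so it equals its own inverse. Then take $(z,x,x')=(\gamma,\alpha,\beta)$, $\varepsilon=-1$.

The second factor in (3) is a normalized ratio of two rows of one block:

$$f(\xi)=\frac{P_x}{P_{x'}}=\frac{V(x,\xi)}{V(x',\xi)}\cdot\frac{V(x',z)}{V(x,z)}.$$

Hence $f(z)=1$ and $\sum_{\xi\in S}f(\xi)=r\delta_{xx'}$. The first factor is $A_v(x,x')A_v(z,\xi)$ with $v=u^\varepsilon$, because $A_{u^{-1}}$ is the entrywise inverse of $A_u$. As $A_v=(v^3+v^{-1})I-v^{-1}J$, we get

$$\sum_{\xi\in S}T_V=A_v(x,x')\sum_{\xi\in S}A_v(z,\xi)f(\xi)=A_v(x,x')\bigl(v^3+v^{-1}-v^{-1}r\,\delta_{xx'}\bigr).\tag{4}$$

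If $x\neq x'$, this is $-v^2-v^{-2}=d$. If $x=x'$, it is $v^6+v^2-rv^2$. This also equals $d$, since $r=v^4+2+v^{-4}$ when $r\geq2$, and $v^6=u^2$ when $r=1$. ∎

**Condition (III).** For $s=(i,\ell)$ and $t=(j,k)$ in $\mathbb Z^2$, the expression

$$\langle s,t\rangle:=\frac{q(s+t)}{q(s)q(t)}=\eta^{ik+j\ell}\,b^{2ij}\tag{5}$$

is symmetric, and is a character in each variable. Hence, for all $s,t,w\in\mathbb Z^2$,

$$q(s+w)\cdot\frac{q(t+w)}{q(w)}\cdot\frac{q(s)q(-t)}{q(s-t)}=q(s+w)\,q(t)\,\langle w,t\rangle\langle s,t\rangle=q(s+t+w).\tag{6}$$

Taking $s=s_\alpha-s_\gamma$, $t=s_\beta-s_\gamma$ and $w=s_\gamma-s_\xi$ gives

$$T_W(\alpha,\beta,\gamma,\xi)=q(s_\alpha+s_\beta-s_\gamma-s_\xi)\;T_V(\bar\alpha,\bar\beta,\bar\gamma,\bar\xi).$$

Write $s_\alpha+s_\beta-s_\gamma=(i,\ell)$, and sum over $\xi=(j,k,y)$. The factor $T_V$ does not depend on $k$. By (1), the geometric sum $\sum_{k=0}^{m-1}q(i-j,\ell-k)$ equals $m$ if $j\equiv i\pmod m$, and it vanishes otherwise. So exactly one value of $j$ survives. Since $m$ is even, this $j$ has the parity of $i$. Thus, as $y$ varies, $\bar\xi$ runs over the side $S$ of the Lemma, and

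$$\sum_{\xi\in X}T_W=md,\qquad (md)^2=m^2r=|X|.$$

**Condition (II).** Let $\alpha=(i,\ell,x)$, $\beta=(i',\ell',x')$ and $\xi=(j,k,y)$. The ratio $W(\alpha,\xi)/W(\beta,\xi)$ depends on $k$ only through the factor $\eta^{(i'-i)k}$, so its sum vanishes unless $i=i'$. If $i=i'$, the ratio is

$$\eta^{(i-j)(\ell-\ell')}\,V(\bar\alpha,\bar\xi)/V(\bar\beta,\bar\xi).$$

The blocks of $V$ are of type II, so summing over $k$, $y$ and $j$ in turn gives $m\cdot r\delta_{xx'}\cdot m\delta_{\ell\ell'}$, as required.

**The index.** Condition (1) at $i=\pm m$ gives $c^{2m}=1$, so $c^2=\eta^e$ for some integer $e$. Then $q(-i,-\ell)=q(i,\ell-e)$. Since $V$ is symmetric and $q$ has period $m$ in $\ell$,

$$W(\beta,\alpha)=W(\sigma\alpha,\beta),\qquad\text{where }\sigma(i,\ell,x)=(i,(\ell-e)\bmod m,x).$$

So $W^TW^{-1}$ is the permutation matrix of $\sigma$, and its order is that of $\eta^e=c^2$. This proves Theorem 1. ∎

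## 3. Proof of Theorem 2

**(a)** Put $N=u^{-3}W_{m,a}$, and suppose that $N=N_1\otimes N_2$ under some identification $X=Z_1\times Z_2$. All diagonal entries of $N$ equal $1$. So both factors have constant diagonal, and we rescale them to have diagonal entries $1$. Every entry of either factor is then an entry of $N$.

Since $r>4$, we have $|u|\ne1$. Say that a number has *height* $h$ if its absolute value is $|u|^{-h}$. By (2), the height of $N(\alpha,\beta)$ is

* $0$ if $\bar\alpha=\bar\beta$;
* $3$ if $\bar\alpha$ and $\bar\beta$ lie on opposite sides;
* $4$ otherwise.

Heights add under multiplication, and $3+3>4$. So one factor, say $N_1$, has only entries of height $0$. Some entry $N_2(z,z')$ therefore has height $3$.

Take any $p,p'\in Z_1$, and put $\alpha=(p',z)$, $\beta=(p,z)$, $\gamma=(p,z')$. Then

$$N(\alpha,\gamma)=N_1(p',p)\,N_2(z,z')=N(\alpha,\beta)\,N(\beta,\gamma).\tag{7}$$

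Write $s=s_\alpha-s_\beta=(i,\ell)$ and $t=s_\beta-s_\gamma=(j,k)$. The two entries on the right of (7) have heights $0$ and $3$, so $\bar\alpha=\bar\beta$ and $j$ is odd. Because $\bar\alpha=\bar\beta$, the contributions of $u^{-3}V$ to (7) cancel, leaving $q(s+t)=q(s)q(t)$. By (5),

$$1=\langle s,t\rangle=a^{2(i+m\ell)(j+mk)}.$$

Here $j+mk$ is odd, while the order $m^2$ of $a^2$ is a power of $2$. Hence $m^2$ divides $i+m\ell$. Since $|i|,|\ell|<m$, this forces $i=\ell=0$. Together with $\bar\alpha=\bar\beta$, this gives $\alpha=\beta$, that is, $p=p'$. So $|Z_1|=1$. ∎

This proves [4, Theorem 1.2] with no restriction on the factors. For $m\ge4$, the model is also not equivalent to any single one of the earlier models listed in [4, §1]. Each of those either has index at most $2$ or has entries of constant absolute value.

**(b)** Write $m=m_0n$, with $m_0\geq2$ a power of $2$ and $n>1$ odd. For $t=i+m\ell$ we have $q(i,\ell)=a^{t(t+m)}$, since the exponents differ by $m^2\ell(\ell+1)$. This function of $t$ has period $m^2$, since replacing $t$ by $t+m^2$ adds $m^2(2t+m^2+m)$ to the exponent. So $W_{m,a}$ can be indexed by $(\mathbb Z/m^2)\times Y$, with the side given by the parity of the first coordinate.

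Write $a=a_1a_2$, where $a_1$ has order $2m_0^2$ and $a_2$ has order $n^2$. The congruences

$$t\equiv nt_1\pmod{m_0^2},\qquad t\equiv t_2\pmod{n^2}$$

define a group isomorphism $\mathbb Z/m^2\cong\mathbb Z/m_0^2\times\mathbb Z/n^2$, under which $t$ and $t_1$ have the same parity. By the same calculation as above, $a_1^{t(t+m)}$ has period $m_0^2$. Therefore

$$a^{t(t+m)}=\bigl(a^{n^2}\bigr)^{t_1(t_1+m_0)}\cdot a_2^{\,t_2(t_2+m)}.$$

As $a^{n^2}$ is a primitive $2m_0^2$-th root of unity, in these coordinates

$$W_{m,a}=W_{m_0,\,a^{n^2}}\otimes C,\qquad C(t,t')=a_2^{(t-t')(t-t'+m)}\quad(t,t'\in\mathbb Z/n^2).$$

Both the sums in (II) and the sums $\sum_\xi T$ factor over a tensor product. Theorem 1 applies to $W_{m,a}$ and to the first factor. Dividing the corresponding sums, with equal indices in the first factor for (II), shows that $C$ satisfies (II), and satisfies (III) with $D=n$. So $C$ is a spin model. ∎
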